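# Fairness in temporarily overloaded queues: a cube-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Armony and Bambos showed how to tune MaxWeight so that the backlogs of a permanently overloaded system grow in prescribed proportions. We study the problem that this regime was meant to approximate, in which overload comes and goes and neither arrivals nor breakdowns follow any model. We determine, up to an absolute constant, how closely an online policy can match the best fair schedule chosen with hindsight. With $Q$ queues, $K$ service modes, fairness tolerance $\sigma$ and horizon $T$, the optimal worst-case excess backlog has order

$$\min\Big\{T,\ \sqrt{\sigma KT},\ \sqrt{\sigma T\log Q},\ (\sigma^2KT\log Q)^{1/3}\Big\}.$$

One policy attains this bound at all times, and it keeps the backlogs fair to the same accuracy, apart from the tolerance itself. The backlog bound extends to multihop networks. The best previous bounds for general service regions grew like $\sqrt T$, even without overload.

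## 1. Introduction

A service system that is adequate on average will still, from time to time, receive more work than it can process. Demand surges or servers fail, and the resulting backlog has to be carried by someone. Chan, Armony and Bambos (2010) proposed that the customer classes carry it in prescribed proportions, with the total as small as those proportions allow. To analyze this goal they replaced the temporary overload by a permanent one with a fixed load vector. They showed that a suitably tuned MaxWeight policy then meets the goal in the limit. The tuning depends on the load, and some proportions cannot be reached by any tuning.

An actual episode of stress has no fixed load vector. The traffic mix shifts, resources disappear and return, and the backlog builds and drains repeatedly. What can a scheduler promise in that situation?

We answer by comparison with hindsight. Call a schedule *$\sigma$-fair* if its backlogs stay within $\sigma$ of the prescribed proportions at all times. Such a schedule may be chosen with full knowledge of the future. We ask for an online policy that is itself nearly fair, and whose every queue is nearly as short as under any $\sigma$-fair schedule.

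Suppose the service resources can be in any of $K$ modes, and put $n=\ln(1+Q)$. Our main result is that the best possible error after $T$ slots lies between $\Lambda/256$ and $53\Lambda$, where

$$\Lambda=\Lambda(\sigma,T)=\min\Big\{T,\ \sqrt{\sigma KT},\ \sqrt{\sigma nT},\ (\sigma^2KnT)^{1/3}\Big\}.\tag{1.1}$$

The upper bound holds for every system and every trace. The lower bound holds for every online policy, including randomized policies and policies that ignore fairness. The cube-root term is the smallest one as soon as $T\ge\sigma\max(K,n)^2/\min(K,n)$.

The policy is MaxWeight with a planning horizon. In each slot it finds the service rates that would best reduce the largest backlogs if they were kept up for many slots. It uses those rates once and then plans again. Informally, a burst of arrivals then moves both the weights and the rates only slightly, and the capacity wasted is the product of the two movements. Under ordinary MaxWeight the rates can jump, so only one factor is small.

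Section 2 defines the model and the policy. Section 3 proves the upper bound and Section 4 the lower bound. Section 5 treats recovery from overload, unknown steady loads, indivisible slots and networks. Section 6 concludes. The lemmas are proved in the Appendix.

**Related Literature**

MaxWeight is due to Tassiulas and Ephremides (1992). Backlog growth under a fixed overload is studied by Georgiadis and Tassiulas (2006), Chan et al. (2010) and Shah and Wischik (2011). Li et al. (2014) optimize fair penalties of long-run overflow rates in server farms. Those works concern long-run rates, whereas our guarantees hold at each finite time on arbitrary traces.

The closest queueing results are those of Liang and Modiano (2018a,b), which extend the sample-path analysis of Neely (2010). They consider traces on which a clairvoyant schedule keeps the backlog below $V$. For a fixed number of queues they prove an online lower bound of order $V$ and an upper bound of order $\sqrt{VT}$. Such a schedule is $V$-fair, so our results give the exact worst-case order of the backlog. It is $V^{2/3}T^{1/3}$ for a bounded number of service modes and $\sqrt{VT}$ for an unrestricted number.

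The exponent $1/3$ first appeared in a pursuit game of Rote (2003). There a pursuer in the Euclidean plane, who sees an equally fast evader up to a bounded error, falls behind at rate $t^{1/3}$. Rote also showed that the distance stays bounded for polyhedral speed constraints, and applied this to the buffer problem of Chrobak et al. (2001). Sharifnassab et al. (2020) give related horizon-free fluctuation bounds for MaxWeight. The constants in these polyhedral results depend on the polytope. Our bound is uniform over all convex service regions, allows unbounded overload and changing modes, and is sharp in all four parameters.

For stochastic arrivals whose means stay in the capacity region, Liu et al. (2025) and Liang et al. (2026) give finite-time bounds. The policy of Liu et al. minimizes a quadratic function of the backlog left after one slot. Ours uses a long horizon, as do the discrete-review policies of Maglaras (2000). Proximal terms enter backpressure in Yu and Neely (2018). The inverse-square loss in our Lemma 3.2 is a worst-case counterpart of the stochastic tradeoffs of Berry and Gallager (2002) and Neely (2007).

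Several of our tools are classical. The potential is an infimal convolution in the sense of Moreau (1965), built on a shifted entropy like that of Buchbinder et al. (2014). The lower bound uses martingales of large variation (Mertens and Zamir 1977) and the threshold decomposition of proper scoring rules (Schervish 1989).

## 2. The Queueing Model

There are $Q\ge2$ queues and $K\ge1$ service modes. A mode records, for example, which resources are working. In mode $j$ the feasible service vectors form a nonempty compact convex set $P_j\subset\mathbb R_+^Q$. We assume that $0\le r'\le r\in P_j$ implies $r'\in P_j$. Thus a slot may be shared among configurations, and service may be withheld. Section 5.3 removes the sharing.

A *trace* is an arbitrary sequence of arrival vectors $A(t)\in\mathbb R^Q_+$ and modes $j(t)$, for $t=0,1,\dots$. A *schedule* chooses departures $D(t)\in P_{j(t)}$ with $D(t)\le X(t)$, where the workload obeys

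$$X(0)=0,\qquad X(t+1)=X(t)-D(t)+A(t).$$

An *online policy* knows $P_1,\dots,P_K$. It chooses $D(t)$ after seeing the modes up to slot $t$ and the arrivals before slot $t$.

Vector inequalities are coordinatewise, and $\mathbf 1=(1,\dots,1)$. We write $u^\pm=\max(\pm u,0)$ and

$$\max x=\max_qx_q,\qquad \operatorname{osc}x=\max_qx_q-\min_qx_q,\qquad h_j(\nu)=\max_{r\in P_j}\langle\nu,r\rangle .$$

The set of probability vectors in $\mathbb R^Q$ is denoted by $\Delta$.

### 2.1. Fairness

Let $\theta_q>0$ be the share of the backlog assigned to queue $q$. Choose $b>0$ with $r_q\le b\theta_q$ for all feasible $r$ and all $q$, and measure work at queue $q$ in units of $b\theta_q$. We use these units throughout. Then $P_j\subset[0,1]^Q$, and a workload has the desired proportions exactly when its coordinates are equal.

**Definition 2.1.** A schedule with workload $X^*$ is *$\sigma$-fair up to time $T$* if $\operatorname{osc}X^*(t)\le\sigma$ for all $t\le T$.

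The definition places no limit on the size of $X^*(t)$, so it allows overload of any depth and duration. It also covers every schedule whose queues stay below $\sigma$. MaxWeight can waste a good deal of capacity even in that case.

**Example 1.** Let $\sigma\ge4$ be even, let $T>\sigma$ be a multiple of $\sigma$, and put $\delta=\frac12\sqrt{\sigma/T}$ and $\mu=\frac12+\delta$. Two queues have service vectors $(1,0)$, $(0,1)$ and $(\mu,\mu)$. Divide time into windows of $\sigma$ slots. At the midpoint of each window, work $2\mu\sigma$ arrives, alternately at queue 1 and queue 2. Always using $(\mu,\mu)$ keeps both queues below $2\sigma$.

MaxWeight, which maximizes $\langle X,r\rangle$, uses $(\mu,\mu)$ only if $|X_1-X_2|\le2\delta(X_1+X_2)$. While $X_1+X_2\le\sigma/(8\delta)$, this requires $|X_1-X_2|\le\sigma/4$. A burst moves $X_1-X_2$ by at least $\sigma$, and service moves it by at most one per slot. So at least $\sigma/2-1\ge\sigma/4$ slots of each window use another vector, and the total workload rises by at least $\delta\sigma/2$ per window. It therefore reaches $\sigma/(8\delta)=\frac14\sqrt{\sigma T}$ by time $T$.

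### 2.2. The Planned MaxWeight Policy

Given $R>0$, put

$$H=R/K,\qquad \eta=R/n,\qquad \varphi(u)=\frac1Q\int_0^{u^+}\big(e^{v/\eta}-1\big)\,dv .$$

The function $\varphi$ is convex, nondecreasing and continuously differentiable. For $x\in\mathbb R^Q$ consider the convex program

$$\Phi_R(x)=\min_{\ell\in\mathbb R,\ r^j\in P_j}\Big\{\ell+\sum_q\varphi(u_q)\Big\},\qquad u=x-H\sum_{j=1}^Kr^j-\ell\mathbf 1.\tag{2.1}$$

It plans $H$ slots of service in each mode so as to minimize a smoothed maximum of the remaining work. The minimum is attained, because the $P_j$ are compact and the objective tends to infinity with $|\ell|$.

Fix one minimizer for each $x$, and call it the *plan at $x$*. Its *weights* $\nu$ and *target departures* $d^j$ are

$$\nu_q=\varphi'(u_q)=\frac{e^{u_q^+/\eta}-1}{Q},\qquad d^j_q=r^j_q-\min\Big\{1,\frac{u_q^-}{H}\Big\}.\tag{2.2}$$

The subtracted term gradually withholds service from queues that are below their share.

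Let $R(0)\le R(1)\le\cdots$ be positive. In slot $t$, **Planned MaxWeight** computes the plan at $X(t)$ with $R=R(t)$ and serves

$$D_q(t)=\min\big\{X_q(t),\ (d_q^{j(t)})^+\big\}.\tag{2.3}$$

This is feasible because $0\le D(t)\le r^{j(t)}$.

## 3. Dynamics in Temporary Overload

It is convenient to compare the policy with slightly more than schedules. A *reference path* for a trace is a sequence $Y(t)\ge0$ such that, for each $t$,

$$Y(t+1)\ge Y(t)+A(t)-r^*(t)\quad\text{for some }r^*(t)\in P_{j(t)}.$$

The workload of any schedule is a reference path.

**Theorem 3.1.** *Let $\sigma\ge1$ and run Planned MaxWeight with $R(t)=\Lambda(\sigma+5,t+1)$. The following hold on every trace and for every $T\ge1$.*

*(a) If $Y$ is a reference path with $\operatorname{osc}Y(t)\le\sigma$ for $t\le T$, then*

$$X_q(T)\le Y_q(T)+53\Lambda(\sigma,T)\quad\text{for all }q.$$

*In particular, this holds for the workload of every schedule that is $\sigma$-fair up to time $T$.*

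*(b) If some schedule is $\sigma$-fair up to time $T$, then*

$$\operatorname{osc}X(T)\le2\sigma+53\Lambda(\sigma,T).$$

The policy does not use $T$, and the comparison schedule may be different for each $T$. The proof occupies the rest of this section.

### 3.1. Structural Properties

The next two lemmas require only that each $P_j$ be a compact convex subset of $[-1,1]^Q$ containing $0$. We will use this generality for networks.

**Lemma 3.1.** *The plan at $x$ has the following properties.*

1. *$\nu\in\Delta$, $u_q^+=\eta\ln(1+Q\nu_q)$ for all $q$, and $\langle\nu,r^j\rangle=h_j(\nu)$ for all $j$.*
2. *$\max x-2R\le\ell\le\Phi_R(x)\le\max x$.*
3. *$\Phi_R(y)\ge\Phi_R(x)+\langle\nu,y-x\rangle$ for all $y$.*
4. *If $x_q\le\max x-4R$, then $d^j_q=r^j_q-1\le0$ for all $j$.*

*Moreover, $\Phi_R(x)$ is nondecreasing in $x$ and nonincreasing in $R$.*

By part 1, the planned rates have maximum weight for $\nu$. The central step is that they also have nearly maximum weight for the weights of every nearby state. Define

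$$\varepsilon_R(s)=\min\Big\{1,\frac{sK}R\Big\}\cdot\min\Big\{1,\frac{sn}R\Big\}.$$

**Lemma 3.2.** *Let $d^j$ be the target departures at $x$, and let $\nu'$ be the weights at $x'$. If $\operatorname{osc}(x'-x)\le s$, then for every $j$,*

$$h_j(\nu')-\langle\nu',d^j\rangle\le3\varepsilon_R(s).$$

### 3.2. Comparison on an Individual Trace

**Proposition 3.1.** *Run the policy with any positive nondecreasing sequence $R(t)$. Let $Y$ be a reference path and $T\ge1$, and put*

$$\bar R=R(T-1),\qquad \Gamma=3\sum_{t<T}\varepsilon_{R(t)}\big(\operatorname{osc}Y(t)+5\big).$$

*Then*

$$\max\big(X(T)-Y(T)\big)\le6\bar R+3+\Gamma.\tag{3.1}$$

*If $Y$ is the workload of a schedule that is $\sigma$-fair up to time $T$, then also*

$$\operatorname{osc}X(T)\le2\sigma+6\bar R+3+\Gamma.\tag{3.2}$$

*Proof.* Call slot $t$ *loaded* if $\max X(t)\ge4R(t)+1$. We claim that

$$D(t)\ge-\mathbf 1\ \text{ in every slot},\qquad D(t)\ge d^{j(t)}\ \text{ in every loaded slot}.\tag{3.3}$$

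The first statement is trivial. For the second, if $X_q(t)\ge1$, then $D_q(t)=(d_q^{j(t)})^+$. If $X_q(t)<1$ in a loaded slot, then $d_q^{j(t)}\le0$ by Lemma 3.1(4).

Put $W=X-Y$. The arrivals cancel in this difference:

$$W(t+1)\le W(t)+r^*(t)-D(t).\tag{3.4}$$

Let slot $t$ be loaded, and write $R=R(t)$, $j=j(t)$ and $x'=W(t)+r^*(t)-d^j$. Then $W(t+1)\le x'$. The coordinates of $r^*(t)-d^j$ lie in $[-2,3]$, so

$$\operatorname{osc}(x'-X(t))\le\operatorname{osc}Y(t)+5 .$$

Let $\nu'$ be the weights at $x'$. By monotonicity, Lemma 3.1(3) applied at $x'$, and Lemma 3.2,

$$\begin{aligned}\Phi_R(W(t+1))\le\Phi_R(x')&\le\Phi_R(W(t))+\langle\nu',r^*(t)-d^j\rangle\\&\le\Phi_R(W(t))+3\varepsilon_R(\operatorname{osc}Y(t)+5).\end{aligned}$$

Increasing $R$ between slots does not increase $\Phi_R$. Summing and using Lemma 3.1(2) gives

$$\max W(T)\le\max W(s)+2\bar R+\Gamma\quad\text{if slots }s,\dots,T-1\text{ are all loaded}.\tag{3.5}$$

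This also holds trivially when $s=T$.

To prove (3.1), let $s-1$ be the last slot before $T$ that is not loaded. It exists because $X(0)=0$. From (3.3), (3.4) and $Y\ge0$ we get $\max W(s)\le4\bar R+3$. Now apply (3.5).

To prove (3.2), take $r^*(t)$ to be the departures of the fair schedule, so that (3.4) is an equality. Fix $q$, and let $s-1$ be the last slot $t<T$ with

$$X_q(t)\ge\max X(t)-4R(t)-1 .$$

Slot $0$ is such a slot. Slots $s,\dots,T-1$ are loaded, and by Lemma 3.1(4) queue $q$ is not served in them. Hence $W_q(T)\ge W_q(s)$. Also

$$W(s)=X(s-1)-Y(s-1)+r^*(s-1)-D(s-1),$$

which gives $\max W(s)-W_q(s)\le(4\bar R+1)+\sigma+2$. Together with (3.5), this yields

$$\max X(T)-X_q(T)\le\sigma+\max W(T)-W_q(T)\le2\sigma+6\bar R+3+\Gamma.\qquad\blacksquare$$

### 3.3. Choosing the Planning Horizon

We have $\varepsilon_R(s)=\min\{1,\ sK/R,\ sn/R,\ s^2Kn/R^2\}$. Comparing with (1.1) term by term shows that

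$$R=T\,\varepsilon_R(s)\quad\text{when }R=\Lambda(s,T).\tag{3.6}$$

Take $s=\sigma+5$. Since $\Lambda(s,t)/t^{1/3}$ is nondecreasing in $t$, the choice of $R(t)$ in Theorem 3.1 gives

$$\Gamma\le3\sum_{t=1}^T\frac{\Lambda(s,t)}t\le\frac{3\Lambda(s,T)}{T^{1/3}}\sum_{t=1}^Tt^{-2/3}\le9\Lambda(s,T).$$

Since $s\le6\sigma$ and $\Lambda(\sigma,T)\ge1$,

$$6\bar R+3+\Gamma\le15\cdot6^{2/3}\Lambda(\sigma,T)+3\le53\Lambda(\sigma,T).$$

Proposition 3.1 now completes the proof of Theorem 3.1. $\blacksquare$

## 4. Limits of Online Control

We next show that Theorem 3.1(a) has the right order for all values of the parameters.

**Theorem 4.1.** *For all $Q\ge2$, $K\ge1$, $\sigma\ge1$ and $T\ge2$, there are polytopes $P_1,\dots,P_K\subset[0,1]^Q$ and a random trace with the following properties. Every realization has a $\sigma$-fair schedule with $X^*(t)\le(\sigma+1)\mathbf 1$ for $t\le T$. Yet every online policy, randomized or not, satisfies*

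$$\mathbb E\max X(T)\ge\sigma+1+\frac{\Lambda(\sigma,T)}{256}.$$

Taking $\sigma=T$ shows why the comparison must be limited to fair schedules. Without that limit, the excess is linear in $T$.

### 4.1. The Cost of Learning One Block Late

A tolerance of $\sigma$ lets a clairvoyant schedule change its rates before the arrivals reveal any reason to do so. The next lemma measures this advantage.

**Lemma 4.1.** *Let $\nu_0,\dots,\nu_I$ be a $\Delta$-valued martingale for a filtration $(\mathcal F_i)$, and let $L$ be a positive integer with $LI\le T-1$. For $0\le i<I$, let the mode $j_i$ and the vector $c_i$ be $\mathcal F_i$-measurable, and let $v_i\in P_{j_i}$ be $\mathcal F_{i+1}$-measurable. Suppose that*

$$0\le c_i\le v_i\le c_i+(\sigma/L)\mathbf 1 .$$

*Then there is a random trace, always admitting a $\sigma$-fair schedule bounded by $(\sigma+1)\mathbf 1$, on which every online policy has*

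$$\mathbb E\max X(T)\ge\sigma+1+L\sum_{i<I}\mathbb E\big[\langle\nu_{i+1},v_i\rangle-h_{j_i}(\nu_i)\big].\tag{4.1}$$

### 4.2. Proof of Theorem 4.1

Let $m$ and $M$ be positive integers with $2^m\le Q$, to be chosen below. Give each queue a label in $\{0,1\}^m$, using every label at least once.

*The system.* For each bit $l\in\{1,\dots,m\}$ and each threshold $y\in\{\frac1{2M},\dots,\frac{2M-1}{2M}\}$, create a server $(l,y)$. Put $g=\lceil m(2M-1)/K\rceil$. Each server has two positions:

- In position 1 it serves, at rate $(1-y)/g$, each queue whose $l$th bit is 1.
- In position 0 it serves, at rate $y/g$, each queue whose $l$th bit is 0.

Divide the servers into $K$ groups, possibly empty, of size at most $g$. In mode $j$ only group $j$ works. Its service vectors are the sums obtained by choosing one position for each of its servers, and they lie in $[0,1]^Q$. Let $P_j$ consist of the nonnegative vectors dominated by their convex combinations.

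*The martingale.* Start from $p=(\frac12,\dots,\frac12)\in[0,1]^m$ and run $I=mM^2$ steps, giving $M^2$ consecutive steps to each coordinate. At each of its steps, $p_l$ moves by $\pm\frac1{2M}$ with equal probabilities, unless it has reached $0$ or $1$, where it stays.

Fix one queue for each label. Let $\nu_i$ be the distribution on these queues under which the bits are independent, with means given by $p$ after $i$ steps. It is affine in each $p_l$, so $(\nu_i)$ is a martingale.

The process $U=2M(p_l-\frac12)$ is a simple random walk stopped at $\pm M$. Let $\tau$ be its number of moves during its $M^2$ steps, and let $\pi$ be the probability that it ends at $\pm M$. Then $\mathbb E\tau=\mathbb EU_{\rm end}^2\ge M^2\pi$. Also $\mathbb E\tau\ge M^2(1-\pi)$, since a walk that is never stopped moves at every step. Hence

$$\mathbb E\tau=\mathbb EU_{\rm end}^2\ge M^2/2.\tag{4.2}$$

*The gain.* Under $\nu_i$, the two positions of server $(l,y)$ have weights $(1-y)p_l/g$ and $y(1-p_l)/g$. The value $h_j(\nu_i)$ is the sum, over group $j$, of the larger of these two weights.

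Suppose the step from $\nu_i$ to $\nu_{i+1}$ belongs to coordinate $l$, and currently $p_l=y\in(0,1)$. Then the two positions of server $(l,y)$ are tied. Let $j_i$ be its group. Let $c_i$ be the service of the other servers in this group, each in a best position for $\nu_i$. To form $v_i$, add server $(l,y)$ in position 1 if $p_l$ moves up and in position 0 if it moves down. Then

$$\begin{aligned}&\mathbb E[\langle\nu_{i+1},v_i\rangle\mid\mathcal F_i]-h_{j_i}(\nu_i)\\&\qquad=\frac1g\Big[\frac{1-y}2\Big(y+\frac1{2M}\Big)+\frac y2\Big(1-y+\frac1{2M}\Big)-y(1-y)\Big]=\frac1{4Mg}.\end{aligned}$$

If $p_l\in\{0,1\}$, take any mode and let $c_i=v_i$ have maximum weight for $\nu_i$. Such a step contributes zero.

Since $v_i-c_i\le\mathbf 1/g$, Lemma 4.1 applies to any positive integer $L\le\sigma g$ with $LmM^2\le T-1$. By (4.2),

$$\mathbb E\max X(T)-\sigma-1\ge\frac{LmM}{8g}.\tag{4.3}$$

*The parameters.* Put $\Lambda=\Lambda(\sigma,T)$ and $\lambda=\Lambda/\sigma$. By (3.6),

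$$T=\sigma\lambda\,\max\{1,\lambda/K\}\,\max\{1,\lambda/n\}.$$

If $\lambda<4$, take $m=M=1$, so that $g=1$, and take $L=\min\{\lfloor\sigma\rfloor,T-1\}$. Then $L\ge\frac12\min\{\sigma,T\}\ge\Lambda/8$, and the right side of (4.3) is at least $\Lambda/64$.

If $\lambda\ge4$, take

$$N=\lfloor\lambda/4\rfloor,\qquad m=\min\{N,\lfloor\log_2Q\rfloor\},\qquad M=\lfloor N/m\rfloor,\qquad L=\lfloor\sigma\rfloor g .$$

Then $\lambda/16\le mM\le\lambda/4$. Since $n\le2\lfloor\log_2Q\rfloor$, we have $M\le\max\{1,\lambda/n\}$. Also $g\le\lceil2N/K\rceil\le\max\{1,\lambda/K\}$. Therefore $LmM^2\le T/4\le T-1$, and the right side of (4.3) is at least

$$\frac\sigma2\cdot\frac\lambda{16}\cdot\frac18=\frac\Lambda{256}.\qquad\blacksquare$$

**Remark 4.1.** Large bursts are not essential when $\lambda\ge4$. In the trace of Lemma 4.1, deliver the initial work evenly over $\lceil\sigma\rceil+1$ slots, and the extra work of each block evenly over the next block. Each queue then receives at most two units per slot, and the comparison schedule keeps its properties. The lower bound drops by at most $2\sigma+1$: the policy can serve at most $\sigma+1$ early, and at most $\sigma$ arrives too late to count.

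### 4.3. Curved Service Regions

The system above depends on $\sigma$ and $T$. The cube-root rate is also exact for every fixed region that is smooth and curved somewhere, in the following sense.

**Proposition 4.1.** *Let $K=1$ and $h=h_1$. Suppose that $h$ is twice continuously differentiable near a positive vector $\nu_0\in\Delta$, and that $\langle w,\nabla^2h(\nu_0)w\rangle>0$ for some $w$ with $\sum_qw_q=0$. Then there is $c>0$ such that, for all $\sigma\ge1$ and $T\ge2\sigma$, the conclusion of Theorem 4.1 holds for this region with $c(\sigma^2T)^{1/3}$ in place of $\Lambda/256$.*

*Proof.* Scale $w$ down so that the segment $\nu_0+[-1,1]w$ lies in $\Delta$ and, along it, $\langle w,\nabla^2h\,w\rangle\ge\gamma>0$ and $\|\nabla^2h\,w\|_\infty\le\frac12$. Put $M=\lfloor(T/(2\sigma))^{1/3}\rfloor$, $I=M^2$ and $L=\lfloor\sigma\rfloor M$, so that $LI\le T/2\le T-1$.

Let $\nu_i=\nu_0+U_iw/M$, where $U$ is a simple random walk stopped at $\pm M$. Let $v_i=\nabla h(\nu_{i+1})$, which is the vector of maximum weight for $\nu_{i+1}$. Let $c_i$ be the coordinatewise minimum of its possible values given $\mathcal F_i$. Then $v_i-c_i\le\mathbf 1/M$, so Lemma 4.1 applies. The sum in (4.1) telescopes to $\mathbb Eh(\nu_I)-h(\nu_0)$. By Taylor's theorem and (4.2), this is at least $\gamma/4$. The excess is thus at least $\gamma\sigma M/8$. $\blacksquare$

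## 5. Fair Control without Knowledge of the Load

For a load vector $\rho$ define

$$\kappa_j(\rho)=\min_{r\in P_j}\max_q(\rho_q-r_q).$$

This continuous function measures the overload in mode $j$. It is negative when all queues can be drained at once.

### 5.1. Overload and Recovery

Theorem 3.1 bounds the whole system by a single queue.

**Corollary 5.1.** *Suppose that some load profile $\rho(t)$, unknown to the policy, satisfies*

$$\Big\|\sum_{s<t}(A(s)-\rho(s))\Big\|_\infty\le\sigma/2\quad\text{for }t\le T.$$

*Let $y(0)=0$ and $y(t+1)=\big(y(t)+\kappa_{j(t)}(\rho(t))\big)^+$. Then the policy of Theorem 3.1 satisfies*

$$\max X(T)\le y(T)+\sigma+53\Lambda(\sigma,T).$$

*Proof.* Apply Theorem 3.1(a) to the reference path $Y(t)=\sum_{s<t}(A(s)-\rho(s))+(y(t)+\sigma/2)\mathbf 1$. $\blacksquare$

### 5.2. An Unknown Steady Load

In the setting of Chan et al. (2010) there is one mode, and the only statistical assumption is that the arrivals have a long-run average. Here the policy needs no parameter at all. Let $K=1$ and define

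$$\hat\rho(t)=\frac1{t+1}\sum_{s\le t}A(s),\qquad Z(t)=\sum_{s<t}\big(A(s)-\hat\rho(s)\big),\qquad\beta(t)=\max_{s\le t}\|Z(s)\|_\infty .$$

The value $\beta(t)$ is known at the start of slot $t$.

**Theorem 5.1.** *Run Planned MaxWeight with $R(t)=\Lambda(2\beta(t)+5,t+1)$. On every trace with $\hat\rho(t)\to\rho$, and with $\kappa=\kappa_1(\rho)^+$,*

$$\lim_{t\to\infty}X_q(t)/t=\min\{\rho_q,\kappa\}\quad\text{for all }q.$$

*Every schedule has $\liminf\max X^*(t)/t\ge\kappa$. If some schedule is asymptotically fair, meaning that $X^*(t)/t\to\kappa'\mathbf 1$, then $X(t)/t\to\kappa\mathbf 1$ and $\kappa\le\kappa'$.*

*Proof.* Time averages of departures lie in $P_1$. Hence every schedule has $\max X^*(t)/t\ge\kappa_1(\hat\rho(t-1))^+$, which tends to $\kappa$.

The sequence

$$Y(t)=Z(t)+\Big(\beta(t)+\sum_{s<t}\kappa_1(\hat\rho(s))^+\Big)\mathbf 1$$

is a reference path with $\operatorname{osc}Y(t)\le2\beta(t)$. Since $\beta(t)=o(t)$, we have $R(t)=o(t)$. By (3.6), $\Gamma\le3\sum_{t<T}R(t)/(t+1)=o(T)$. So (3.1) and the lower bound above give $\max X(T)=\kappa T+o(T)$. Clearly also $X_q(T)\le\rho_qT+o(T)$.

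For the reverse inequality, let $s<T$ be the last slot with $X_q(s)>\max X(s)-4R(s)$. Queue $q$ is not served in slots $s+1,\dots,T-1$. Therefore

$$X_q(T)\ge X_q(s)-1+\sum_{s\le t<T}A_q(t)\ge\kappa s+\rho_q(T-s)-o(T),$$

where the error is uniform in $s\le T$. This proves the limit. Finally, an asymptotically fair schedule forces $\kappa\le\kappa'\le\rho_q$ for all $q$. $\blacksquare$

Thus, for each positive $\theta$, a single policy attains the proportions $\theta$ at the minimal growth rate whenever any schedule attains them. The same policy is rate stable whenever $\rho\in P_1$.

### 5.3. One Service Vector per Slot

Suppose $P_j$ consists of the nonnegative vectors dominated by the convex hull of a finite set $\mathcal S_j\subset[0,1]^Q$. Suppose also that each slot must use one vector $S(t)\in\mathcal S_{j(t)}$, with departures at most $S(t)$.

**Proposition 5.1.** *Any online policy with workload $X$ can be emulated online under this restriction, with workload $\hat X$ satisfying $X\le\hat X\le X+KQ\,\mathbf 1$.*

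*Proof.* We use a standard rounding argument. Keep a vector $z_j\in Q\cdot\operatorname{conv}\mathcal S_j$ for each mode. In slot $t$, with $j=j(t)$, choose $r(t)\in\operatorname{conv}\mathcal S_j$ with $r(t)\ge D(t)$. By Carathéodory's theorem, $z_j+r(t)$ is a nonnegative combination of at most $Q+1$ vectors of $\mathcal S_j$ with total coefficient $Q+1$. Let $S(t)$ be one whose coefficient is at least one. Replace $z_j$ by $z_j+r(t)-S(t)$, which again lies in $Q\cdot\operatorname{conv}\mathcal S_j$.

It follows that $\sum(D(t)-S(t))\le KQ\,\mathbf 1$ over every time interval. Put $B=\hat X-X$ and serve $\min\{S(t),B(t)+D(t)\}$, which is at most $\hat X(t)$. Then $B(t+1)=(B(t)+D(t)-S(t))^+$, so $0\le B\le KQ\,\mathbf 1$. $\blacksquare$

Using each $S(t)$ in full only lowers the workloads. Withholding service is therefore needed only for the fairness guarantee.

### 5.4. Networks

In a multihop network, an action in mode $j$ is a pair $(a^{\rm out},a^{\rm in})$ from a compact convex set $\mathcal A_j\subset[0,1]^{2Q}$ containing $0$. It specifies the work sent from and to each queue. Since a queue may hold less than it is asked to send, the dynamics satisfy

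$$X(t+1)\le(X(t)-a^{\rm out})^++a^{\rm in}+A(t).$$

Let $P_j\subset[-1,1]^Q$ be the set of differences $a^{\rm out}-a^{\rm in}$. The workload of any schedule whose actual transfers lie in $\mathcal A_{j(t)}$ is then a reference path. The policy solves (2.1) and executes an action with $a^{\rm out}-a^{\rm in}=r^{j(t)}$.

**Corollary 5.2.** *Theorem 3.1(a) holds for networks.*

*Proof.* The proof of (3.1) used only Lemmas 3.1 and 3.2 and property (3.3). Put $D(t)=X(t)+A(t)-X(t+1)$. Then $D(t)\ge\min\{a^{\rm out},X(t)\}-a^{\rm in}\ge-\mathbf 1$. Write $j=j(t)$. If $X_q(t)\ge1$, then $D_q(t)\ge r^j_q\ge d^j_q$. If $X_q(t)<1$ in a loaded slot, then $D_q(t)\ge-a_q^{\rm in}\ge r^j_q-1=d^j_q$ by Lemma 3.1(4). So (3.3) holds. $\blacksquare$

## 6. Discussion and Conclusion

Temporary overload can be handled directly, with no load vector and no limiting regime. Whenever hindsight could have kept the backlogs fair, Planned MaxWeight keeps them nearly fair and nearly as small. The unavoidable excess is given by (1.1). For a fixed number of modes and queues it grows as the cube root of time. The square-root rate is the true one when the number of modes, or the logarithm of the number of queues, is large relative to the horizon.

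Some questions remain. We assumed positive shares, and a queue with $\theta_q=0$ would impose a hard constraint that our normalization does not capture. In networks we bounded the backlogs from above but did not prove two-sided fairness. Finally, (1.1) is a worst case over service regions. Its order in $\sigma$ and $T$ is exact for each region covered by Proposition 4.1, but a particular polytope may allow better guarantees over long horizons. A sharp rate for each individual polytope is open.

## Appendix

**Proof of Lemma 3.1.** The derivative of the objective in (2.1) with respect to $\ell$ is $1-\sum_q\nu_q$, so $\nu\in\Delta$. Its gradient with respect to $r^j$ is $-H\nu$, so $r^j$ maximizes $\langle\nu,\cdot\rangle$ over $P_j$. Inverting (2.2) gives $u_q^+=\eta\ln(1+Q\nu_q)$. This proves part 1 and shows that $u_q\le\eta n=R$.

Since $|H\sum_jr^j_q|\le R$, we have $\ell=x_q-H\sum_jr^j_q-u_q\ge x_q-2R$ for every $q$. Since $\varphi\ge0$, we have $\ell\le\Phi_R(x)$. The feasible choice $r^j=0$, $\ell=\max x$ gives $\Phi_R(x)\le\max x$. This proves part 2.

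Use primes for the plan at $y$. By convexity of $\varphi$,

$$\begin{aligned}\Phi_R(y)&\ge\ell'+\sum_q\varphi(u_q)+\langle\nu,u'-u\rangle\\&=\Phi_R(x)+\langle\nu,y-x\rangle+H\sum_j\langle\nu,r^j-r'^j\rangle .\end{aligned}$$

The last sum is nonnegative by part 1, which proves part 3.

If $x_q\le\max x-4R$, then part 2 gives $u_q\le x_q+R-\ell\le-R\le-H$. This proves part 4.

Monotonicity in $x$ follows from that of $\varphi$. Increasing $R$ decreases $\varphi$ pointwise. It also enlarges each set $HP_j$, because $P_j$ is convex and contains $0$. So $\Phi_R(x)$ is nonincreasing in $R$. $\blacksquare$

**Proof of Lemma 3.2.** Use primes for the plan at $x'$. Put $a=\|\nu'-\nu\|_1\le2$ and $G=h_j(\nu')-\langle\nu',d^j\rangle$. Since $d^j\le r^j$, we have $G\ge0$. Take the inner product of $\nu'-\nu$ with the identity

$$x'-x=H\sum_k(r'^k-r^k)+(u'^+-u^+)-(u'^--u^-)+(\ell'-\ell)\mathbf 1 .$$

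The coordinates of $\nu'-\nu$ sum to zero. So the last term vanishes, and the left side is at most $sa/2$. We bound the other three terms from below.

First, by Lemma 3.1(1), for each mode $k$,

$$\begin{aligned}\langle\nu'-\nu,r'^k-r^k\rangle&=\big[h_k(\nu')-\langle\nu',r^k\rangle\big]+\big[h_k(\nu)-\langle\nu,r'^k\rangle\big]\\&\ge h_k(\nu')-\langle\nu',r^k\rangle\ge0.\end{aligned}\tag{A.1}$$

Second, $(\alpha-\beta)(\ln\alpha-\ln\beta)\ge2(\alpha-\beta)^2/(\alpha+\beta)$ for all $\alpha,\beta>0$. Take $\alpha=\nu'_q+1/Q$ and $\beta=\nu_q+1/Q$. By Lemma 3.1(1) and the Cauchy–Schwarz inequality,

$$\langle\nu'-\nu,u'^+-u^+\rangle\ge2\eta\sum_q\frac{(\nu'_q-\nu_q)^2}{\nu'_q+\nu_q+2/Q}\ge\frac{\eta a^2}2,$$

because the denominators sum to four.

Third, $\nu_qu_q^-=\nu'_qu_q'^-=0$ for all $q$, so

$$-\langle\nu'-\nu,u'^--u^-\rangle=\langle\nu',u^-\rangle+\langle\nu,u'^-\rangle\ge\langle\nu',u^-\rangle .$$

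By (2.2), $HG\le H[h_j(\nu')-\langle\nu',r^j\rangle]+\langle\nu',u^-\rangle$. Adding the three bounds therefore gives

$$HG+\frac{\eta a^2}2\le\frac{sa}2 .$$

It follows that

$$a\le\frac s\eta,\qquad G\le\frac sH,\qquad G\le\frac{s^2}{8\eta H}.$$

Next, $r^j_q-d^j_q$ lies in $[0,1]$ and vanishes unless $\nu_q=0$. By (A.1),

$$G\le\langle\nu'-\nu,r'^j-r^j\rangle+\sum_{q:\,\nu_q=0}\nu'_q\le3a\le\frac{3s}\eta .$$

Finally $G\le3$, since $h_j(\nu')\le1$ and $d^j\ge-2\cdot\mathbf 1$. With $H=R/K$ and $\eta=R/n$, the four bounds on $G$ give

$$G\le3\min\Big\{1,\ \frac{sK}R,\ \frac{sn}R,\ \frac{s^2Kn}{R^2}\Big\}=3\varepsilon_R(s).\qquad\blacksquare$$

**Proof of Lemma 4.1.** Divide the last $LI$ slots before time $T$ into $I$ blocks of length $L$. Before the first block the mode is 1, and the only arrival is $(\sigma+1)\mathbf 1$, in the slot just before that block. During block $i$ the mode is $j_i$ and each slot brings $c_i$. The last slot of the block also brings the extra work $L(v_i-c_i)$.

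The comparison schedule serves $v_i$ in every slot of block $i$. After $k<L$ slots of the block its workload is $(\sigma+1)\mathbf 1-k(v_i-c_i)$, which lies in $[1,\sigma+1]^Q$. At the end of the block the workload returns to $(\sigma+1)\mathbf 1$. The schedule is therefore feasible and $\sigma$-fair.

Now take an online policy and condition on its internal randomness, which is independent of the trace. Its decisions in block $i$ are $\mathcal F_i$-measurable, because the extra work arrives after the last of them. Moreover,

$$X(T)=(\sigma+1)\mathbf 1+\sum_{i<I}\ \sum_{t\in\text{block }i}\big(v_i-D(t)\big).$$

For $t$ in block $i$, the martingale property gives

$$\mathbb E\langle\nu_I,v_i\rangle=\mathbb E\langle\nu_{i+1},v_i\rangle,\qquad\mathbb E\langle\nu_I,D(t)\rangle=\mathbb E\langle\nu_i,D(t)\rangle\le\mathbb E\,h_{j_i}(\nu_i).$$

Since $\max X(T)\ge\langle\nu_I,X(T)\rangle$, inequality (4.1) follows. $\blacksquare$
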